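\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\DeclareMathOperator{\ex}{ex}
\newcommand{\ind}{\text{-}\mathrm{ind}}
\newcommand{\exi}[3]{\ex(#1, \{#2, #3\ind\})}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Induced Tur\'an numbers below the Ramsey bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loh, Tait, Timmons, and Zhou proved that an $n$-vertex $K_r$-free graph with no
induced $K_{s,t}$ has $O(n^{2-1/s})$ edges. Their constant, like those found
later, comes from the Ramsey number $R(r,t)$, and so it is a power of $r$ whose
exponent grows with $t$. We show that once $n$ exceeds a fixed power of $r$, this
exponent can be lowered to $1-1/s+\eps$ for every $t$, at the cost of a factor
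$\exp(O((\log\log\log n)^2))$. For $s=2$ the exponent is best possible: the
extremal number is $r^{1/2+o(1)}n^{3/2}$ whenever
$(\log\log\log n)^2\ll\log r\ll\log n$. We also determine, up to a factor
independent of $r$, the best constant that is valid for all $n$. Finally, we
extend F\"uredi's bound for the Zarankiewicz problem to the induced setting, which
gives the order of magnitude $r^{1/3}n^{5/3}$ for $K_{3,3}$.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $H$-free graph
on $n$ vertices. For bipartite $H$, the basic estimate is the bound
$\ex(n,K_{s,t})=O(n^{2-1/s})$ of K\H{o}v\'ari, S\'os, and Tur\'an \cite{kst}. Its
proof counts stars, using the fact that any $s$ vertices have fewer than $t$
common neighbors. This paper is about what happens to that count when $K_{s,t}$ is
excluded only as an induced subgraph.

\subsection{Induced Tur\'an numbers and Ramsey numbers}

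Loh, Tait, Timmons, and Zhou \cite{lttz} defined $\exi{n}{H}{F}$ to be the largest
number of edges in an $n$-vertex graph that has no copy of $H$ and no induced copy
of $F$. Their main theorem states that, for fixed $s$ and $t$,
\[
\exi{n}{K_r}{K_{s,t}}=O\left(r^{1+t(s+1)/s^2}\,n^{2-1/s}\right).
\]
The starting point is that an independent set of order $s$ has fewer than $R(r,t)$
common neighbors, where $R(r,t)$ is the Ramsey number. They remarked that a
constant obtained in this way is unlikely to be tight.

Nikiforov, Tait, and Timmons \cite{ntt} proved a spectral version of the theorem,
which gives
\begin{equation}\label{eq:ntt}
\exi{n}{K_r}{K_{s,t}}\le \tfrac12 R(r,t)^{2/s}R(r,s)\,n^{2-1/s}.
\end{equation}
For $s=2$, the best bound is due to Illingworth \cite{ill}, who showed that
\begin{equation}\label{eq:ill}
\exi{n}{K_r}{K_{2,t}}\le \frac{t}{2\sqrt{t-1}}\,R(r-1,t)^{1/2}\,n^{3/2},
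\end{equation}
and that the coefficient of $n^{3/2}$ may be replaced by
$\frac12(R(r-1,t)-1+o(1))^{1/2}$ when $r$ is fixed. Brada\v{c} \cite{bradac}
recently proved that $R(r,t)=r^{t-1+o(1)}$ for every fixed $t$. Hence the exponent
of $r$ in both \eqref{eq:ntt} and \eqref{eq:ill} really does grow linearly with
$t$. The right exponent was known for $s=t=2$, where it is $1/2$ by the work of
Gy\'arf\'as, Hubenko, and Solymosi \cite{ghs} (see also Holmsen \cite{holmsen}).
In other directions, Ergemlidze, Gy\H{o}ri, and Methuku \cite{egm} found
asymptotic formulas with an odd cycle in place of $K_r$, and Hunter, Milojevi\'c,
Sudakov, and Tomon \cite{hmst} treated general bipartite graphs in place of
$K_{s,t}$.

The natural construction has far fewer edges than these bounds allow. Let
$t\ge s\ge2$ and $q=\lfloor (r-1)/2\rfloor$. Take a bipartite $K_{s,t}$-free graph
on $\lfloor n/q\rfloor$ vertices, and replace each vertex by a clique of order $q$
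and each edge by a copy of $K_{q,q}$. The result is $K_r$-free. An induced
$K_{s,t}$ cannot use two vertices of the same clique, as it would then contain a
triangle, and so there is no induced $K_{s,t}$. Since every graph has a bipartite
subgraph with at least half of its edges, we get
\begin{equation}\label{eq:lower}
\exi{n}{K_r}{K_{s,t}}\ge \tfrac12 q^2\ex(\lfloor n/q\rfloor,K_{s,t})
=\Omega\left(r^{1/s}n^{2-1/s}\right)
\end{equation}
for $n\ge r\ge3$, whenever $\ex(n,K_{s,t})=\Theta(n^{2-1/s})$. This is the case
for $s\in\{2,3\}$ \cite{brown} and for $t>(s-1)!$ \cite{ars}.

\subsection{New results}

Throughout, $t\ge s\ge 2$ and $r\ge3$ are integers. Our main result is that the
exponent of $r$ can be bounded independently of $t$.

\begin{theorem}\label{thm:main}
For all $s,t$ and $\eps>0$ there is a constant $C=C(s,t,\eps)$ such that, for all
$r$ and all $n\ge r^C$,
\[
\exi{n}{K_r}{K_{s,t}}\le e^{C(\log\log\log n)^2}\,r^{1-1/s+\eps}\,n^{2-1/s}.
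\]
\end{theorem}

For $s=2$, this lowers the exponent $(t-1)/2$ in \eqref{eq:ill} to $1/2+\eps$,
which is optimal by \eqref{eq:lower}. We deduce Theorem \ref{thm:main} from a
bound on the number of induced stars. One independent set of order $s$ may have
$R(r-1,t)-1$ common neighbors, but it turns out that in a large graph the average
is governed by $R(r,s)$.

\begin{theorem}\label{thm:stars}
For all $s,t$ and $\eps>0$ there is a constant $C=C(s,t,\eps)$ with the following
property. If $G$ is a $K_r$-free graph on $n\ge r^C$ vertices with no induced
$K_{s,t}$, then the average number of common neighbors of an independent set of
order $s$ is at most
\[
e^{C(\log\log\log n)^2}\,r^{\eps}\,R(r,s).
\]
\end{theorem}

Theorem \ref{thm:stars} is nearly sharp for all $s$ and $t$. Indeed, take a
$K_{r-1}$-free graph on $R(r-1,s)-1$ vertices with no independent set of order
$s$, and join it completely to a large independent set. The resulting graph
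satisfies the hypotheses, and each of its independent sets of order $s$ has
$R(r-1,s)-1$ common neighbors.

Some lower bound on $n$ is needed in Theorem \ref{thm:main}. If one asks for a
single constant that works for every $n$, as in \cite{lttz} and \eqref{eq:ntt},
then $R(r,t)$ cannot be avoided, and we find its correct power.

\begin{theorem}\label{thm:uniform}
For every $n$,
\[
\exi{n}{K_r}{K_{s,t}}\le (4s)^{s/2}R(r,t)^{1/s}\,n^{2-1/s}.
\]
For $n=R(r,t)-1$, the left side is at least $\frac1{8t}R(r,t)^{1/s}n^{2-1/s}$.
\end{theorem}

\subsection{Sharper results for special families}

When $r$ is fixed, or when $t$ is close to $s$, a different argument does better.

\begin{theorem}\label{thm:furedi}
There is a constant $C_s$, depending only on $s$, such that if $n\ge R(r,t)^s$ and
$\eta=(R(r,t)^s/n)^{1/(s^2+s)}$, then
\[
\exi{n}{K_r}{K_{s,t}}\le
\left(\tfrac12+C_s\eta\right)\bigl(R(r-1,t-s+2)-1\bigr)^{1/s}\,n^{2-1/s}.
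\]
\end{theorem}

For fixed $r$ and $s=2$ this is Illingworth's asymptotic bound, and for every
$s\ge3$ it improves the leading constant in \eqref{eq:ntt}. For $r=3$ the leading
constant is $\frac12(t-s+1)^{1/s}$, the same as in F\"uredi's bound \cite{furedi}
on $\ex(n,K_{s,t})$. For $t=s$ it is $\frac12(r-2)^{1/s}$, and no Ramsey number
remains.

\begin{corollary}\label{cor:sharp}
\begin{enumerate}[(a)]
\item Fix $t\ge2$, and let $r=r(n)$ satisfy $(\log\log\log n)^2=o(\log r)$ and
$\log r=o(\log n)$. Then
\[
\exi{n}{K_r}{K_{2,t}}=r^{1/2+o(1)}\,n^{3/2}.
\]
\item For all $r\ge3$ and $n\ge r^6$, with absolute implied constants,
\[
\exi{n}{K_r}{K_{3,3}}=\Theta\left(r^{1/3}n^{5/3}\right).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Both lower bounds are cases of \eqref{eq:lower}. The upper bound in (a) follows
from Theorem \ref{thm:main}, as $\eps>0$ is arbitrary. The upper bound in (b)
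follows from Theorem \ref{thm:furedi}, since $R(r,3)\le r^2$ and $R(r-1,2)=r-1$.
\end{proof}

\subsection{Notation and organization}

From now on, $G$ is a $K_r$-free graph with no induced $K_{s,t}$, on a set $V$ of
$n$ vertices. Logarithms are natural unless a base is shown. We write
\[
R=R(r,t),\qquad \rho=R(r,s),\qquad b=(4s)^s,\qquad c=b^{-s/2}.
\]
We will use the Erd\H{o}s--Szekeres bound \cite{es} in the form
$R(k,t)\le k^{t-1}$.

For a tuple $Q$ of vertices, $N(Q)$ is the set of vertices adjacent to every entry
of $Q$; if $Q$ is empty, then $N(Q)=V$. An \emph{independent $k$-tuple} is an
ordered $k$-tuple of distinct, pairwise non-adjacent vertices. Let $\cI_k(X)$ be
the set of independent $k$-tuples with entries in $X$, and let
$i_k(X)=|\cI_k(X)|$. We omit the subscript when $k=s$.

Two facts will be used constantly. Any $\rho$ vertices contain an independent
$s$-tuple. For $I\in\cI(V)$, the set $N(I)$ has no independent set of order $t$,
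and so $|N(I)|<R$. In particular, if $S(X)$ denotes the set of vertices with at
least $\rho$ neighbors in $X$, then
\begin{equation}\label{eq:S}
|S(X)|\le\sum_{I\in\cI(X)}|N(I)|\le R|X|^s.
\end{equation}

In Section \ref{sec:edges} we prove Theorem \ref{thm:uniform} and deduce Theorem
\ref{thm:main} from Theorem \ref{thm:stars}. The proof of Theorem \ref{thm:stars}
occupies Section \ref{sec:stars}, and Theorem \ref{thm:furedi} is proved in
Section \ref{sec:furedi}. Section \ref{sec:remarks} describes what remains open.

\section{From induced stars to edges}\label{sec:edges}

To run the K\H{o}v\'ari--S\'os--Tur\'an argument, we need large sets to contain
many independent tuples. The point of the next lemma is that the proportion of
such tuples depends on neither $r$ nor $t$.

\begin{lemma}\label{lem:indep}
Let $U\subseteq V$ and $D\ge\rho$. Suppose that $|U|\ge bD$, and that
$|N(I)\cap U|\le D$ for every $I\in\cI(U)$. Then $i(U)\ge c|U|^s$. In particular,
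this conclusion holds for every $U$ with $|U|\ge bR$.
\end{lemma}

\begin{proof}
Let $W\subseteq U$ with $|W|\ge4D$, and note that $4D\ge4s$. Call $v\in W$
\emph{full} if $|W\setminus N(v)|\le|W|/(2s)$. An independent $s$-tuple of full
vertices would have at least $|W|/2>D$ common neighbors in $W$. Hence fewer than
$\rho\le|W|/2$ vertices are full. Each remaining vertex is non-adjacent to at
least $|W|/(2s)-1\ge|W|/(4s)$ other vertices of $W$.

Start with $W_1=U$. For $k=1,\dots,s$, choose a vertex $x_k\in W_k$ that is not
full in $W_k$, and let $W_{k+1}=W_k\setminus(N(x_k)\cup\{x_k\})$. For $k\le s$ we
have $|W_k|\ge|U|(4s)^{1-k}\ge4D$, so there are at least $|W_k|/2$ choices for
$x_k$. Therefore
\[
i(U)\ge2^{-s}(4s)^{-s(s-1)/2}|U|^s\ge c|U|^s. \qedhere
\]
\end{proof}

Let
\[
P_1=\sum_{I\in\cI(V)}|N(I)|=\sum_{v\in V}i(N(v)).
\]
By Lemma \ref{lem:indep}, the sum of $d(v)^s$ over the vertices of degree at least
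$bR$ is at most $P_1/c$. Applying H\"older's inequality to these vertices, we get
\begin{equation}\label{eq:edges}
2e(G)\le n\min\{bR,n\}+b^{1/2}n^{1-1/s}P_1^{1/s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We have $P_1\le Rn^s$ and $\min\{bR,n\}\le(bR)^{1/s}n^{1-1/s}$. Each term on the
right of \eqref{eq:edges} is therefore at most $b^{1/2}R^{1/s}n^{2-1/s}$, which
gives the upper bound.

For the lower bound, take a $K_r$-free graph on $n=R-1$ vertices with no
independent set of order $t$. It has no induced $K_{s,t}$. Since $n\ge2(t-1)$,
Tur\'an's theorem shows that its number of edges is at least
\[
\frac n2\left(\frac n{t-1}-1\right)\ge\frac{n^2}{4t}
\ge\frac{R^{1/s}n^{2-1/s}}{8t}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:stars} gives $P_1\le e^{C(\log\log\log n)^2}r^{s-1+\eps}n^s$. If
$C\ge2t$, then $n\ge R^2$, and the first term on the right of \eqref{eq:edges} is
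at most $bn^{2-1/s}$. The theorem follows from \eqref{eq:edges} after enlarging
$C$.
\end{proof}

\section{Counting induced stars}\label{sec:stars}

In this section we prove Theorem \ref{thm:stars}. Suppose that the sets $N(I)$ are
on average much larger than $\rho$. Having small independence number, they contain
many cliques. We pass to the common neighborhood $X_0$ of a random such clique, in
the spirit of dependent random choice \cite{fs}. Most independent tuples in $X_0$
still have many common neighbors in $X_0$, and for a suitable clique order,
$|X_0|$ is only polynomial in $r$.

This alone is no contradiction, because $X_0$ could induce a Ramsey graph. The
extra information comes from the fact that a vertex with fewer than $\rho$
neighbors in $N(I)$ is very unlikely to be adjacent to the whole clique. It allows
us to place each set $N(I)\cap X_0$ in a small ``cell'' in which no other vertex
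of $X_0$ has $\rho$ neighbors. We then show that a set with these properties always
contains a much smaller set with the same properties, which is absurd.

We need two definitions. A set $X\subseteq V$ is \emph{$\mu$-rich} if $i(X)>0$ and
at least half of the tuples $I\in\cI(X)$ satisfy $|N(I)\cap X|\ge\mu$. A
\emph{cell system} on a set $X_0\subseteq V$ is a family of subsets of $X_0$,
called \emph{cells}, such that
\begin{enumerate}[(C1)]
\item for every $I\in\cI(X_0)$, the set $N(I)\cap X_0$ is contained in a cell;
\item for every cell $B$, each vertex of $X_0\setminus B$ has fewer than $\rho$
neighbors in $B$.
\end{enumerate}

\subsection{Extending cliques}

Rich sets will be found with the following observation.

\begin{lemma}\label{lem:low}
Let $E$ be a linearly ordered set of vertices with no independent set of order
$t$, and let $\mu\ge t$. Then at most $t\mu$ vertices of $E$ have fewer than $\mu$
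later neighbors in $E$.
\end{lemma}

\begin{proof}
Among these vertices, repeatedly select the first one and delete it together with
its neighbors. Each step deletes at most $\mu+1$ vertices, and the selected
vertices are independent. So there are at most $(t-1)(\mu+1)\le t\mu$ vertices in
all.
\end{proof}

Let $\cP_k$ be the set of sequences $(I,z_1,\dots,z_k)$ in which $I\in\cI(V)$ and
$z_1,\dots,z_k$ are distinct, pairwise adjacent vertices of $N(I)$. Put
\[
P_k=|\cP_k|\qquad\text{and}\qquad\beta_k=P_{k+1}/P_k.
\]
This agrees with our earlier definition of $P_1$, and $\beta_0$ is the average
that Theorem \ref{thm:stars} is about. We show that the ratios $\beta_k$ can decay
only slowly.

\begin{lemma}\label{lem:ratio}
Let $j\ge2$, $L=2j^{t-1}$, and $F=L^{2\lceil\log_2j\rceil}$. If $\beta_0\ge FL$,
then $\beta_h\ge\beta_0/F$ for all $0\le h<j$.
\end{lemma}

\begin{proof}
We begin with the counting argument of Erd\H{o}s \cite{erdos}. Let $1\le k\le j$
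and $M=j^{t-1}\ge R(k,t)$. A graph on $m\ge M$ vertices with no independent set of
order $t$ has a clique of order $k$ among any $M$ of its vertices. Hence it has at
least $\binom mk/\binom Mk\ge(m/M)^k$ such cliques. For every $m$, the number of
cliques is thus at least $\max\{m/M-1,0\}^k$, which is a convex function of $m$.

Apply this to the sets $N(I,z_1,\dots,z_p)$, where $(I,z_1,\dots,z_p)\in\cP_p$.
Their average size is $\beta_p$, and so
\begin{equation}\label{eq:super}
P_{p+k}\ge P_p(\beta_p/L)^k\qquad\text{whenever }\beta_p\ge L\text{ and }k\le j.
\end{equation}
In particular, $P_0,\dots,P_j$ are positive.

Fix $h<j$, and let $m_k=\max\{\beta_p: p\ge0,\ h-k<p\le h\}$. We claim that
\begin{equation}\label{eq:halve}
m_k\ge m_{2k}/L^2\qquad\text{whenever }m_{2k}\ge L.
\end{equation}
Let $p$ be an index attaining $m_{2k}$, and let $\ell=h-p+1\le2k$. If $\ell\le k$,
then $m_k=m_{2k}$. Otherwise, \eqref{eq:super} gives
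\[
(m_{2k}/L)^\ell\le\beta_p\beta_{p+1}\cdots\beta_h\le m_{2k}^{\ell-k}m_k^k,
\]
which proves \eqref{eq:halve}. Now $m_1=\beta_h$, and $m_k\ge\beta_0$ for
$k=2^{\lceil\log_2j\rceil}$. The lemma follows from $\lceil\log_2j\rceil$
applications of \eqref{eq:halve}.
\end{proof}

\subsection{A rich set with small cells}

Let $\gamma=1-1/s$ and $a=(s+1)(s+3)$. From now on, $j$ is the largest integer
such that
\begin{equation}\label{eq:j}
\gamma^j\log_Rn\ge a.
\end{equation}

\begin{lemma}\label{lem:link}
For every $\eps>0$ there are $r_0$ and $j_0\ge2$, depending only on $s,t,\eps$,
such that the following holds. Suppose that $r\ge r_0$, $j\ge j_0$, and
$\beta_0,\dots,\beta_{j-1}\ge\lambda$ for some $\lambda\ge j\rho r^\eps$. Then
there is a $\frac{\lambda}{8t}$-rich set $X_0$ with $R^{s+3}\le|X_0|\le R^{3a}$,
and a cell system on $X_0$ in which every cell has at most $R^{s+2}$ vertices.
\end{lemma}

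\begin{proof}
Choose $(I,z_1,\dots,z_j)$ uniformly at random from $\cP_j$. For $0\le k\le j$,
put
\[
U_k=N(z_1,\dots,z_k),\qquad n_k=|U_k|,\qquad \nu_k=\log_Rn_k.
\]
We show that $X_0=U_j$ works with positive probability. Note that the sum of
$i(U_k)$ over all ordered cliques $(z_1,\dots,z_k)$ is $P_k$, and that
$P_k\le P_j/\lambda$ for $k<j$.

\medskip
\noindent\emph{Step 1: the size of $U_j$.}
Call an index $k<j$ \emph{regular} if $|\nu_{k+1}-\gamma\nu_k|\le j-k+3$. If all
indices less than $k$ are regular, then
\[
|\nu_k-\gamma^k\nu_0|\le\sum_{m\ge0}\gamma^m(j-k+4+m)=s(j-k)+s(s+3).
\]
By \eqref{eq:j} and $a\ge s^2$, we have
$\gamma^k\nu_0\ge a(1+1/s)^{j-k}\ge a+s(j-k)$. So in this case $n_k\ge R^{s+3}$.
If all indices are regular, then the maximality of $j$ also gives
$\nu_j\le a/\gamma+s(s+3)\le3a$, and $U_j$ has the required size.

We now count the members of $\cP_j$ whose first irregular index is $k$. Write
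$g=j-k\ge1$. Fix $z_1,\dots,z_k$ for which all indices less than $k$ are regular.
For large $r$ we have $n_k\ge bR$, so $n_k^s\le i(U_k)/c$ by Lemma
\ref{lem:indep}.

Suppose first that $n_{k+1}<n_k^\gamma R^{-g-3}$. There are at most $n_k$ choices
for $z_{k+1}$, then at most $n_{k+1}^s$ choices for $I$, and then at most
$R^{g-1}$ choices for the remaining vertices. The total is at most
\begin{equation}\label{eq:small}
n_k^sR^{g-1-s(g+3)}\le n_k^sR^{-s-g}.
\end{equation}

Otherwise $z_{k+1}$ lies in the set
\[
Z=\{z\in U_k:|N(z)\cap U_k|>n_k^\gamma R^{g+3}\}.
\]
By Theorem \ref{thm:uniform}, the degrees in $G[U_k]$ sum to at most
$Rn_k^{1+\gamma}$ when $r$ is large. Thus $|Z|\le n_kR^{-g-2}$. If
$|N(I)\cap Z|\ge\rho$, then the entries of $I$ lie in $N(I')$ for some
$I'\in\cI(Z)$. This leaves at most $|Z|^sR^s$ choices for $I$ and at most $R^g$
choices for $z_{k+1},\dots,z_j$. The total is at most
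\begin{equation}\label{eq:large}
n_k^sR^{g-s(g+1)}\le n_k^sR^{-s-g}.
\end{equation}
Summed over $z_1,\dots,z_k$, the bounds \eqref{eq:small} and \eqref{eq:large}
account for at most $2c^{-1}R^{-s-g}P_k$ members of $\cP_j$.

It remains to count the members with $z_{k+1}\in Z$ and $|N(I)\cap Z|<\rho$.
Deleting $z_{k+1}$ leaves a member of $\cP_{j-1}$, which determines the set
$N(I)\cap Z$. So, over all choices of $z_1,\dots,z_k$, there are at most
$\rho P_{j-1}\le\rho P_j/\lambda$ of these. Summing over $k$, the probability that
some index is irregular is at most
\[
2c^{-1}R^{-s}+j\rho/\lambda\le2c^{-1}R^{-s}+r^{-\eps}\le\tfrac14 .
\]

\medskip
\noindent\emph{Step 2: richness.}
Let $\mu=\lambda/(8t)$, which is at least $t$ for large $r$. Fix
$(I,z_1,\dots,z_{j-1})\in\cP_{j-1}$. By Lemma \ref{lem:low}, applied to
$N(I)\cap U_{j-1}$ in any order, at most $t\mu$ choices of $z_j$ give
$|N(I)\cap U_j|<\mu$. Hence this inequality holds with probability at most
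$t\mu P_{j-1}/P_j\le1/8$. Given $z_1,\dots,z_j$, the tuple $I$ is uniform on
$\cI(U_j)$. It follows that $U_j$ fails to be $\mu$-rich with probability at most
$1/4$.

\medskip
\noindent\emph{Step 3: the cells.}
For $J\in\cI(V)$, let $B(J)=N(J)\cup S(N(J))$. By \eqref{eq:S},
\[
|B(J)|\le R+R^{s+1}\le R^{s+2}
\qquad\text{and}\qquad
|S(B(J))|\le R^{(s+1)^2}.
\]
Call $(z_1,\dots,z_j)$ \emph{bad} if there are a tuple $J\in\cI(U_j)$ and a vertex
$w\in U_j$ such that $w\in S(B(J))\setminus B(J)$. In the whole of $G$, there are
at most $n^sR^{(s+1)^2}$ pairs $(J,w)$ with $w\in S(B(J))\setminus B(J)$. For each
of them $w\notin S(N(J))$, which means that $|N(J)\cap N(w)|<\rho$. If $(J,w)$
shows that $(z_1,\dots,z_j)$ is bad, then $z_1,\dots,z_j$ all lie in
$N(J)\cap N(w)$. Therefore at most $n^sR^{(s+1)^2}\rho^j$ sequences are bad.

A sequence $(z_1,\dots,z_j)$ with $n_j\le R^{3a}$ appears in at most $R^{3as}$
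members of $\cP_j$. Moreover, $P_j\ge\lambda^jP_0\ge c\lambda^jn^s$ by Lemma
\ref{lem:indep}. So the probability that $n_j\le R^{3a}$ and $(z_1,\dots,z_j)$ is
bad is at most
\[
c^{-1}R^{(s+1)^2+3as}(\rho/\lambda)^j
\le c^{-1}r^{t((s+1)^2+3as)-\eps j}\le\tfrac14,
\]
provided that $j_0$ and $r_0$ are large enough.

\medskip
By the three steps, there is a sequence $(z_1,\dots,z_j)$ which is not bad and for
which $X_0=U_j$ is $\mu$-rich and has the required size. Take as cells the sets
$B(J)\cap X_0$ with $J\in\cI(X_0)$. Property (C1) is immediate, and (C2) holds
because the sequence is not bad.
\end{proof}

\subsection{Passing to a smaller rich set}

Fix a cell system on a set $X_0$. We say that $X\subseteq X_0$ is
\emph{$\kappa$-spread} if no cell contains more than $\kappa|X|$ vertices of $X$.

\begin{lemma}\label{lem:descent}
Let $0<\kappa\le c/8$ and $\mu\ge16t^2\rho/(c\kappa)$. If $X\subseteq X_0$ is
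$\kappa$-spread and $\mu$-rich, then some $W\subseteq X$ with $|W|\le2\kappa|X|$
is $\kappa$-spread and $\frac{\mu}{16t}$-rich.
\end{lemma}

\begin{proof}
Let $m=|X|$. By (C1), we have $|N(I)\cap X|\le\kappa m$ for every $I\in\cI(X)$.
Since $X$ is $\mu$-rich, this implies $\kappa m\ge\mu\ge\rho$. As $\kappa\le1/b$,
Lemma \ref{lem:indep} applies with $D=\kappa m$ and gives
\begin{equation}\label{eq:iX}
i(X)\ge cm^s.
\end{equation}
By a \emph{star} we mean a pair $(I,z)$ with $I\in\cI(X)$ and $z\in N(I)\cap X$.
We will choose a $\kappa$-spread set $W_z\subseteq N(z)\cap X$ for each $z$, in
such a way that many stars have $I\in\cI(W_z)$.

\medskip
\noindent\emph{Step 1: vertices of large degree.}
Let $Z=\{z\in X:|N(z)\cap X|>2\kappa m\}$. Fix $I\in\cI(X)$, let $k=|N(I)\cap Z|$,
and let $B$ be a cell containing $N(I)\cap X$. Count the adjacent pairs $(z,x)$
with $z\in N(I)\cap Z$ and $x\in X$, according to whether $x\in B$. By (C2), we
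get $2\kappa mk\le\kappa mk+\rho m$, and so $k\le\rho/\kappa$. Thus at most
$\rho\,i(X)/\kappa$ stars have $z\in Z$.

\medskip
\noindent\emph{Step 2: removing cells.}
Put $Y_0=X$. As long as some cell meets $Y_{h-1}$, let $A_h$ be a largest
intersection of a cell with $Y_{h-1}$, and put $Y_h=Y_{h-1}\setminus A_h$. Suppose
that the process ends with $Y_p$, and put $A_{p+1}=\emptyset$. The set $Y_h$ is
disjoint from the cell that defines $A_h$. Hence, by (C2), there are at most
$\rho m$ edges between $A_h$ and $Y_h$.

For $z\in X$, let $h(z)$ be the least $h\in\{0,\dots,p\}$ such that
$|A_{h+1}|\le\kappa|N(z)\cap Y_h|$, and let
\[
W_z=N(z)\cap Y_{h(z)}.
\]
No cell contains more than $|A_{h(z)+1}|$ vertices of $Y_{h(z)}$, so $W_z$ is
$\kappa$-spread. We say that a star $(I,z)$ \emph{survives} if $z$ and all entries
of $I$ lie in $Y_{h(z)}$.

\medskip
\noindent\emph{Step 3: many stars survive.}
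Call $I\in\cI(X)$ \emph{confined} if all of its entries lie in a single set $A_h$.
By \eqref{eq:iX}, the number of confined tuples is at most
\[
\sum_h|A_h|^s\le\kappa m^s\le i(X)/8.
\]
Since $X$ is $\mu$-rich, there are at least $\frac38\mu\,i(X)$ stars $(I,z)$ with
$I$ not confined.

Suppose that such a star does not survive, and let $A_h$ be the first removed set
that contains one of its $s+1$ vertices. Then all of these vertices lie in
$Y_{h-1}$, and $h\le h(z)$. By the minimality of $h(z)$,
\begin{equation}\label{eq:deg}
|N(z)\cap Y_{h-1}|<|A_h|/\kappa.
\end{equation}
As $I$ is not confined, some edge of the star joins $A_h$ to $Y_h$. For a given
$h$, there are at most $\rho m$ choices for this edge, two choices for which end
is $z$, and $s$ choices for the position of the other end in $I$. By
\eqref{eq:deg}, there are then at most $(|A_h|/\kappa)m^{s-2}$ choices for the
other $s-1$ entries of $I$. Since $\sum_h|A_h|\le m$, we lose at most
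$2s\rho m^s/\kappa$ stars in this way.

Let $X'=\{z\in X\setminus Z:z\in Y_{h(z)}\}$. The surviving stars with $z\notin Z$
are exactly the pairs $(I,z)$ with $z\in X'$ and $I\in\cI(W_z)$. Using Step 1,
\eqref{eq:iX}, and the lower bound on $\mu$, we obtain
\begin{equation}\label{eq:survive}
\sum_{z\in X'}i(W_z)\ge\left(\frac{3\mu}8-\frac{(2s+1)\rho}{c\kappa}\right)i(X)
\ge\frac\mu4\,i(X).
\end{equation}

\medskip
\noindent\emph{Step 4: some $W_z$ is rich.}
Let $\mu'=\mu/(16t)\ge t$. Fix $I\in\cI(X)$, and order the set
\[
E=\{z\in X':I\in\cI(W_z)\}\subseteq N(I)
\]
so that $h(z)$ is non-decreasing. If $z'$ is a later neighbor of $z$ in $E$, then
$z'\in Y_{h(z')}\subseteq Y_{h(z)}$, and hence $z'\in N(I)\cap W_z$. By Lemma
\ref{lem:low}, at most $t\mu'=\mu/16$ vertices $z\in E$ have
$|N(I)\cap W_z|<\mu'$.

If no set $W_z$ with $z\in X'$ were $\mu'$-rich, then at least half of the pairs
$(I,z)$ counted in \eqref{eq:survive} would satisfy $|N(I)\cap W_z|<\mu'$. The
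left side of \eqref{eq:survive} would then be at most $\mu\,i(X)/8$, a
contradiction. So some such $W_z$ is $\mu'$-rich, and $|W_z|\le2\kappa m$ because
$z\notin Z$.
\end{proof}

It remains to combine Lemmas \ref{lem:ratio}, \ref{lem:link}, and
\ref{lem:descent}.

\begin{proof}[Proof of Theorem \ref{thm:stars}]
Choose $0<\kappa\le c/8$, depending only on $s,t,\eps$, such that
$1/(2\kappa)\ge(16t)^{6at/\eps}$. We always have $\beta_0<R\le r^{t-1}$. So, by
taking $C$ large, we may assume that $r$ exceeds any given function of $s,t,\eps$.
Since $\log_Rn\ge C/t$, we may also assume that the integer $j$ from \eqref{eq:j}
is at least $j_0$. On the other hand, $e^{j/s}\le\gamma^{-j}\le\log n$, and so
$j\le s\log\log n$. With $L$ and $F$ as in Lemma \ref{lem:ratio}, it follows that
\[
FL=e^{O_t((\log j)^2)}\le e^{C(\log\log\log n)^2}.
\]
It therefore suffices to show that $\beta_0<FL\rho r^\eps$.

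Suppose not, and put $\lambda=L\rho r^\eps\ge j\rho r^\eps$. Lemma \ref{lem:ratio}
gives $\beta_0,\dots,\beta_{j-1}\ge\lambda$. Lemma \ref{lem:link} then provides a
$\frac\lambda{8t}$-rich set $X_0$ with $|X_0|\le R^{3a}$, together with a cell
system whose cells have at most $|X_0|/R$ vertices. As $r$ is large, $X_0$ is
$\kappa$-spread.

Let $q=\lfloor3a\log R/\log(1/(2\kappa))\rfloor$. By the choice of $\kappa$, we
have $(16t)^q\le R^{\eps/(2t)}\le r^{\eps/2}$. Hence, for $0\le h\le q$ and large
$r$,
\[
\frac{\lambda}{8t(16t)^h}\ge\frac{\rho r^{\eps/2}}{8t}
\ge\frac{16t^2\rho}{c\kappa}.
\]
We may thus apply Lemma \ref{lem:descent} a total of $q+1$ times, starting from
$X_0$. The last set is rich, so it is not empty. But it has at most
$(2\kappa)^{q+1}R^{3a}<1$ vertices, which is a contradiction.
\end{proof}

\section{Sharper results for $\boldsymbol{t}$ close to $\boldsymbol{s}$}
\label{sec:furedi}

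In this section we prove Theorem \ref{thm:furedi}. We use the idea of F\"uredi
\cite{furedi}, which is to fix $s-2$ vertices on the larger side of $K_{s,t}$
before counting stars. In the induced setting, we take these vertices to be
independent and count only the stars whose centers are adjacent to none of them.

\begin{proof}[Proof of Theorem \ref{thm:furedi}]
Let $T=R(r-1,t-s+2)-1\ge1$, and let $d$ be the average degree of $G$. We may
assume that $d\ge n^{1-1/s}$. Note that $\eta\le1$ and $\eta^{s+1}=Rn^{-1/s}$. Put
\[
D=(3s^2b^{1/2})^sR\eta^{-s}=(3s^2b^{1/2})^s\eta\,n^{1/s}.
\]
By Theorem \ref{thm:uniform}, two independent uniformly random vertices of a
nonempty set $U$ are equal or adjacent with probability at most
$3b^{1/2}(R/|U|)^{1/s}$. If $|U|\ge D$, this is at most $\eta/s^2$. A union bound
then gives $i_k(U)\ge(1-\eta/2)|U|^k$ for $k\le s$, and so
\begin{equation}\label{eq:sparse}
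|U|^k\le(1+\eta)\,i_k(U)\qquad\text{whenever }|U|\ge D\text{ and }k\le s.
\end{equation}

Fix $Y\in\cI_{s-2}(V)$; for $s=2$ this is the empty tuple. Let $M_Y$ be the set of
vertices that are neither equal nor adjacent to any entry of $Y$. Consider
$I\in\cI(N(Y))$. The set $N(I)\cap M_Y$ contains no $K_{r-1}$. It also contains no
independent set of order $t-s+2$, since such a set would form an induced $K_{s,t}$
together with $Y$ and $I$. Thus $|N(I)\cap M_Y|\le T$, and
\[
\sum_{z\in M_Y}i(N(Y,z))\le T\,|N(Y)|^s.
\]
Applying \eqref{eq:sparse} and H\"older's inequality to the vertices $z$ with
$|N(Y,z)|\ge D$, we get
\begin{equation}\label{eq:fixedY}
\sum_{z\in M_Y}|N(Y,z)|\le Dn+(1+\eta)T^{1/s}n^{1-1/s}|N(Y)|.
\end{equation}

Now sum \eqref{eq:fixedY} over the at most $n^{s-2}$ choices of $Y$. The left side
becomes $\sum_xi_{s-1}(N(x))$, and on the right we have
$\sum_Y|N(Y)|\le\sum_xd(x)^{s-2}$, where $0^0=1$. By \eqref{eq:sparse}, every
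vertex $x$ satisfies $d(x)^{s-1}\le(1+\eta)i_{s-1}(N(x))+Dn^{s-2}$. Therefore
\[
\sum_{x\in V}d(x)^{s-1}\le
(1+\eta)^2T^{1/s}n^{1-1/s}\sum_{x\in V}d(x)^{s-2}+3Dn^{s-1}.
\]
Chebyshev's sum inequality gives $\sum_xd(x)^{s-1}\ge d\sum_xd(x)^{s-2}$, and
convexity gives $\sum_xd(x)^{s-2}\ge nd^{s-2}$. Hence
\[
d\le(1+\eta)^2T^{1/s}n^{1-1/s}+3D(n/d)^{s-2}.
\]
Since $d\ge n^{1-1/s}$, the last term is at most
$3Dn^{1-2/s}=O_s(\eta\,n^{1-1/s})$. As $e(G)=dn/2$, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our bounds can also be read as lower bounds on the clique number. Taking
$r=\omega(G)+1$ in Theorem \ref{thm:uniform} shows that an $n$-vertex graph $G$
with average degree $d$ and no induced $K_{s,t}$ has
\[
\omega(G)=\Omega\left(\left(\frac{d^s}{n^{s-1}}\right)^{\frac1{t-1}}\right).
\]
The exponent in \cite{lttz} was $s/(t(s+1)+s^2)$, and the exponent $1/(t-1)$ was
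known for $s=2$ \cite{lttz,ill}. The Ramsey graphs of Brada\v{c} \cite{bradac}
show that it is best possible. Theorem \ref{thm:main} says that such examples must
have cliques of polynomial size. If $\omega(G)=n^{o(1)}$, then the exponent rises
to $1/(s-1)-\eps$, up to the factor $e^{O((\log\log\log n)^2)}$.

In view of \eqref{eq:lower}, the natural goal is to decide whether
\[
\exi{n}{K_r}{K_{s,t}}\le C_{s,t}\,r^{1/s}n^{2-1/s}
\]
for every $r$ and all sufficiently large $n$. Theorem \ref{thm:furedi} proves this
for $t=s$. For $t>s$ we fall short of it in two ways.

First, Theorem \ref{thm:main} loses a factor $r^\eps$ and a factor that tends to
infinity with $n$. So when $r$ is fixed and $n\to\infty$, our best bound is that
of Theorem \ref{thm:furedi}, which for $s=2$ is no better than Illingworth's. The
proof of Theorem \ref{thm:stars} uses cliques of order about $\log\log n$, and a
new idea seems to be needed when there are none.

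Second, for $t>s\ge3$, Theorems \ref{thm:main} and \ref{thm:furedi} only bring the
exponent of $r$ down to $\min\{s-1,t-s+1\}/s+\eps$. Since Theorem \ref{thm:stars}
is nearly sharp, a better bound on the total number of induced stars cannot close
the gap between this exponent and $1/s$.

\begin{thebibliography}{99}

\bibitem{ars}
N.\ Alon, L.\ R\'onyai, and T.\ Szab\'o,
Norm-graphs: variations and applications,
\emph{J. Combin. Theory Ser. B} \textbf{76} (1999), 280--290.

\bibitem{bradac}
D.\ Brada\v{c},
Off-diagonal Ramsey numbers,
arXiv:2605.28793 (2026).

\bibitem{brown}
W.\ G.\ Brown,
On graphs that do not contain a Thomsen graph,
\emph{Canad. Math. Bull.} \textbf{9} (1966), 281--285.

\bibitem{erdos}
P.\ Erd\H{o}s,
On the number of complete subgraphs contained in certain graphs,
\emph{Publ. Math. Inst. Hung. Acad. Sci.} \textbf{7} (1962), 459--464.

\bibitem{es}
P.\ Erd\H{o}s and G.\ Szekeres,
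A combinatorial problem in geometry,
\emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{egm}
B.\ Ergemlidze, E.\ Gy\H{o}ri, and A.\ Methuku,
Tur\'an number of an induced complete bipartite graph plus an odd cycle,
\emph{Combin. Probab. Comput.} \textbf{28} (2019), 241--252.

\bibitem{fs}
J.\ Fox and B.\ Sudakov,
Dependent random choice,
\emph{Random Structures Algorithms} \textbf{38} (2011), 68--99.

\bibitem{furedi}
Z.\ F\"uredi,
An upper bound on Zarankiewicz' problem,
\emph{Combin. Probab. Comput.} \textbf{5} (1996), 29--33.

\bibitem{ghs}
A.\ Gy\'arf\'as, A.\ Hubenko, and J.\ Solymosi,
Large cliques in $C_4$-free graphs,
\emph{Combinatorica} \textbf{22} (2002), 269--274.

\bibitem{holmsen}
A.\ Holmsen,
Large cliques in hypergraphs with forbidden substructures,
\emph{Combinatorica} \textbf{40} (2020), 527--537.

\bibitem{hmst}
Z.\ Hunter, A.\ Milojevi\'c, B.\ Sudakov, and I.\ Tomon,
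K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families,
arXiv:2401.10853 (2024).

\bibitem{ill}
F.\ Illingworth,
Graphs with no induced $K_{2,t}$,
\emph{Electron. J. Combin.} \textbf{28} (2021), no.\ 1, \#P1.19.

\bibitem{kst}
T.\ K\H{o}v\'ari, V.\ T.\ S\'os, and P.\ Tur\'an,
On a problem of K.\ Zarankiewicz,
\emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{lttz}
P.-S.\ Loh, M.\ Tait, C.\ Timmons, and R.\ M.\ Zhou,
Induced Tur\'an numbers,
\emph{Combin. Probab. Comput.} \textbf{27} (2018), 274--288.

\bibitem{ntt}
V.\ Nikiforov, M.\ Tait, and C.\ Timmons,
Degenerate Tur\'an problems for hereditary properties,
\emph{Electron. J. Combin.} \textbf{25} (2018), no.\ 4, \#P4.39.

\end{thebibliography}

\end{document}
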